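# Quasi-unipotent local systems: Euclidean density and the boundary eigenvalue map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esnault and Kerz proved that representations of the fundamental group of a normal complex variety with quasi-unipotent monodromy at infinity are Zariski dense. We determine their closure in the Euclidean topology, for every linear algebraic group. For reductive groups, we show that the boundary eigenvalues map each irreducible component of the character variety onto a torsion translate of a subtorus, and that this map is open and equidimensional. For $\mathrm{GL}_r$ on a smooth variety, we give equations for the translate and an effective bound on the orders of the roots of unity needed.

## 1. Results

Let $X$ be a connected normal complex variety of dimension $n\ge1$, with a normal compactification $\bar X$. Let $D_1,\dots,D_s$ be the prime boundary divisors. Choose meridians $\gamma_i\in\Pi=\pi_1(X(\mathbb C),x)$ around them.

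Let $G\subset \mathrm{GL}_r$ be a linear algebraic group and put $R=\operatorname{Hom}(\Pi,G)$. The *boundary eigenvalues* of $\rho\in R(\mathbb C)$ are the eigenvalues of the $\rho(\gamma_i)$. We call $\rho$ *quasi-unipotent* if they are roots of unity, and *unimodular* if they have absolute value one.

To order the eigenvalues, put $T=(\mathbb G_m^r)^s$ and let $\tilde R\subset R\times T$ be the closed subscheme defined by

$$\det(\lambda-\rho(\gamma_i))=\prod_{j=1}^r(\lambda-t_{ij})\qquad(1\le i\le s).\tag{1}$$

Write $\mu(\rho,t)=t$. For $G$ reductive, possibly disconnected, put $M=R/\!/G$ and $\tilde M=\tilde R/\!/G$. The maps $\tilde R\to R$ and $\tilde M\to M$ are finite, flat and surjective, so they map irreducible components onto irreducible components. A *torsion coset* is a translate of a subtorus of $T$ by a point of finite order.

### Previous results

Esnault and Kerz [EK] proved that quasi-unipotent representations are Zariski dense in $R$, and also in Galois-special subvarieties of the $\mathrm{GL}_r$-character variety. Bakker, Brunebarbe and Tsimerman [BBT, Theorem 1.11] proved Zariski density in every absolute $\bar{\mathbb Q}$-constructible set of local systems; see also the survey [Ba]. Budur, Lerer and Wang [BLW] described absolute sets of cohomologically rigid local systems by means of torsion cosets, following the rank one theory of Budur and Wang [BW].

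It follows from these works that the *Zariski closure* of the image under $\mu$ of an irreducible component is a torsion coset. They do not determine the Euclidean closure of the quasi-unipotent locus. Nor do they determine, in general, which points of the coset occur or how the fibres behave. To my knowledge, the following answers are new.

### New results

**Theorem A.** *Let $G$ be any linear algebraic group.*

1. *Every irreducible component of $\tilde R$ is a finite disjoint union of smooth connected locally closed subvarieties $Y$ such that $S_Y=\overline{\mu(Y)}$ is a torsion coset and $\mu:Y\to S_Y$ is a submersion.*
2. *In every irreducible component $Z$ of $R$, the quasi-unipotent locus is Zariski dense, and its Euclidean closure is exactly the unimodular locus. More precisely, there is $N\ge1$ such that every unimodular $\rho\in Z$ is approximated to within $O(1/k)$ by points $\rho_k\in Z$ whose boundary eigenvalues are $Nk$-th roots of unity.*
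3. *If $G\subset\mathrm{GL}_r$ is defined over $\mathbb R$, every unimodular $\Pi\to G(\mathbb R)$ is a limit of quasi-unipotent homomorphisms $\Pi\to G(\mathbb R)$. In particular, for a compact Lie group $K$, the homomorphisms sending every $\gamma_i$ to an element of finite order are dense in $\operatorname{Hom}(\Pi,K)$.*

Part (2) contains the main theorem of [EK] in its full generality.

**Theorem B.** *Let $G$ be reductive and let $Z$ be an irreducible component of $\tilde M$. Then the image $S=\mu(Z)$ is itself a torsion coset. Every fibre of $\mu:Z\to S$ has pure dimension $\dim Z-\dim S$, and this map is open in the Euclidean topology.*

*Moreover, for every linear algebraic group $G$, the set $\mu(\tilde R)$ is a finite union of torsion cosets.*

Thus every torsion point of $S$ is realized in $Z$, by a family of the generic fibre dimension. This holds even where the representations are reducible or $Z$ is singular.

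The statement about fibres requires passing to the quotient. For $X=\mathbb G_m^2\subset\mathbb P^1\times\mathbb P^1$ and $G=\mathrm{GL}_2$, the space $R$ is the irreducible variety of commuting pairs. The general fibre of $\mu$ has dimension 2, while commuting unipotent pairs form a variety of dimension 3.

For the last theorem, suppose that $\bar X$ is smooth and projective and that $\bar X\setminus X=D=\sum D_i$ has simple normal crossings. Fix a very ample class $L$.

For a local system $V$, let $I$ be the set of pairs $\alpha=(i,\omega)$ with $\omega$ an eigenvalue of $\gamma_i$. Put $t_\alpha=\omega$, let $m_\alpha$ be its multiplicity, and put
$$d_\alpha=m_\alpha\,(D_i\cdot L^{n-1}).$$
Define a symmetric integer matrix $Q$ indexed by $I$ as follows. If $n=1$, put $Q=0$. Otherwise, let $\Sigma$ be the intersection of $n-2$ general members of $|L|$. For $\alpha=(i,\omega)$ and $\beta=(j,\omega')$, put

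$$Q_{\alpha\beta}=\begin{cases}m_\alpha\,(D_i^2\cdot L^{n-2})&\alpha=\beta,\\ 0&i=j,\ \omega\ne\omega',\\ \sum_{P\in D_i\cap D_j\cap\Sigma}\dim V_P^{\omega,\omega'}&i\ne j.\end{cases}$$

Here $V_P^{\omega,\omega'}$ is the joint generalized eigenspace of the two commuting meridians at $P$. Finally, put

$$\Theta(V)=\Big\{u\in\mathbb G_m^I:\ \prod_\beta u_\beta^{d_\beta}=1,\quad \prod_\beta u_\beta^{Q_{\alpha\beta}}=1\ \text{ for all }\alpha\Big\}.$$

An ordering $t$ of the eigenvalues embeds $\mathbb G_m^I$ in $T$ by repeating coordinates.

**Theorem C.** *In this smooth setting, let $G=\mathrm{GL}_r$.*

1. *Let $Z$ be an irreducible component of $\tilde M$ containing an irreducible local system, and let $(V,t)\in Z$ be very general. Then $\mu(Z)$ is the connected component of $\Theta(V)$ containing $t$.*
2. *Every irreducible component of $M$ contains a local system whose boundary eigenvalues are roots of unity of order at most $r\,b^{rs+1}$, where*
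$$b=\max\Big\{2,\ D\cdot L^{n-1},\ \max_i\sum_j|D_i\cdot D_j\cdot L^{n-2}|\Big\}.$$
*The last term is omitted if $n=1$. In particular, the bound holds for every isolated point of $M$.*

### Methods

Theorem A uses the Galois action on completions from [EK], which goes back to Grothendieck's proof of the monodromy theorem. We apply it to a canonical stratification.

Theorems B and C use no arithmetic. We show that any abstract homomorphism $\mathbb C^*\to\mathbb R$, applied to the boundary eigenvalues, gives parabolic weights with vanishing characteristic numbers. Mochizuki's theorem then gives a harmonic metric, whose twistor line moves the eigenvalues. The interplay between weights and eigenvalues along twistor lines is due to Simpson [S1, S2]. A uniform estimate (Proposition 4.1) lets us pass these lines to the limit at arbitrary points of a component.

"Very general" means outside a countable union of proper closed subvarieties. Such points are Euclidean dense. If $z$ is very general in an irreducible variety $Y$, then every character of $T$ that is trivial on $\mu(z)$ is trivial on $\mu(Y)$. We also use that the connected components of an algebraic subgroup of $T$ are torsion cosets.

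## 2. Proof of Theorem A

We use the following standard fact [EK, §2 and Lemma 2.1]. The absolute Galois group $\Gamma$ of a suitable finitely generated field acts continuously on the profinite completion $\hat\Pi$, and $\sigma(\gamma_i)$ is conjugate to $\gamma_i^{\chi(\sigma)}$ for $\sigma\in\Gamma$. The cyclotomic character $\chi:\Gamma\to\hat{\mathbb Z}^\times$ maps open subgroups to open subgroups.

### The action on formal neighbourhoods

An *$\ell$-adic structure* is a field isomorphism $\mathbb C\cong\bar{\mathbb Q}_\ell$. Given one, call $(\rho,t)\in\tilde R(\mathbb C)$ *integral* if $\rho(\Pi)\subset\mathrm{GL}_r(\bar{\mathbb Z}_\ell)$. The $t_{ij}$ are then units.

Every point is integral for some $\ell$-adic structure. Indeed, by Noether normalization its matrix entries are integral over a polynomial ring $\mathbb Z[1/m][x_1,\dots,x_e]$. Take $\ell\nmid m$ and send the $x_j$ to algebraically independent elements of $\mathbb Z_\ell$.

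Fix an $\ell$-adic structure. Let $A$ be a finite-dimensional local $\mathbb C$-algebra, and let $a=(\rho,t)\in\tilde R(A)$ have integral reduction. The entries of $\rho(\Pi)$ and the $t_{ij}^{\pm1}$ generate a finitely generated $\mathbb Z_\ell$-algebra $\Lambda\subset A$. Each generator is an integral scalar plus a nilpotent, so $\Lambda$ is finite over $\mathbb Z_\ell$. Hence $\rho$ extends continuously to $\hat\rho:\hat\Pi\to \mathrm{GL}_r(\Lambda)\cap G(A)$, and we may put

$$a^\sigma=\big(\hat\rho\circ\sigma|_\Pi,\ t^{\chi(\sigma)}\big).$$

Equation (1) implies $\det(\lambda-\hat\rho(\gamma_i^c))=\prod_j(\lambda-t_{ij}^c)$ for positive integers $c$, and by continuity for all $c\in\hat{\mathbb Z}$. So $a^\sigma\in\tilde R(A)$.

This is a right action of $\Gamma$, natural in $A$, with $\ell$-adically continuous orbit maps. Write $W_z^\wedge=\operatorname{Spec}\hat{\mathcal O}_{W,z}$. By Yoneda's lemma, for integral $z$ we obtain isomorphisms
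$$\sigma:\tilde R_z^\wedge\to\tilde R_{z^\sigma}^\wedge$$
lying over isomorphisms $T_{\mu(z)}^\wedge\to T_{\mu(z^\sigma)}^\wedge$.

Call a reduced closed subscheme $W\subset\tilde R$ *stable* if the following holds for every $\ell$-adic structure and every integral $z\in W$: for all $\sigma$ in some open subgroup of $\Gamma$, we have $z^\sigma\in W$ and $\sigma(W_z^\wedge)=W_{z^\sigma}^\wedge$.

For such $W$, let $W^+\subset W$ be the reduced locus where $\Omega_W\oplus\Omega_{W/T}$ is not locally free. It is closed and nowhere dense. Its complement is smooth, and $d\mu$ has locally constant rank there.

**Lemma 2.1.** *The scheme $\tilde R_{\rm red}$ and its irreducible components are stable. If $W$ is stable, so is $W^+$.*

*Proof.* Reduction commutes with completion for schemes of finite type over $\mathbb C$. So $\tilde R_{\rm red}$ is stable.

Let $B$ be a branch at $z$, that is, an irreducible component of $\tilde R_z^\wedge$ with its reduced structure. It dominates a unique irreducible component $Z$ of $\tilde R$. Choose a regular function $f$ that vanishes on all the other components but not identically on $Z$.

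By Krull's intersection theorem, $f(a)\ne0$ for some Artinian point $a$ of $B$. By continuity, $f(a^\sigma)\ne0$ for $\sigma$ near 1. So the branch $\sigma B$ also belongs to $Z$. There are finitely many branches, and $\sigma$ maps those at $z$ bijectively to those at $z^\sigma$. Hence every component is stable.

Finally, the completions of $\Omega_W$ and $\Omega_{W/T}$ at $z$ are the corresponding modules of continuous differentials. They depend only on the morphism $W_z^\wedge\to T^\wedge_{\mu(z)}$, and hence so does $(W^+)_z^\wedge$. ∎

### Proof of (1)

Start with $W$ equal to $\tilde R_{\rm red}$ or one of its irreducible components. The chain $W\supset W^+\supset W^{++}\supset\cdots$ terminates. Take as strata the connected components of the successive differences. Each stratum $Y$ is Zariski open in a stable subscheme.

Take $z\in Y$ very general and put $t=\mu(z)$. Let $H$ be the Zariski closure of the group generated by $t$. Then $\mu(Y)\subset H$, so $\mu(Y)\subset tH^0$ by connectedness.

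Choose an $\ell$-adic structure for which $z$ is integral. By stability and continuity, $z^\sigma\in Y$ for all $\sigma$ in an open subgroup. So there is $m$ such that $t^c\in\mu(Y)$ for all $c\in\hat{\mathbb Z}^\times$ with $c\equiv1 \pmod m$. Replace $m$ by a multiple so that $\ell\mid m$ and $t^m$ topologically generates a pro-$\ell$ group.

For an integer $k\equiv1\pmod m$, let $c$ have component $k$ at $\ell$ and component 1 at all other primes. Then $t^k=t^c\in\mu(Y)$. The Zariski closure of $t^{1+m\mathbb Z}$ contains $tH^0$. Hence $S_Y=tH^0$ is a torsion coset.

The rank of $d\mu$ is constant on $Y$, and it equals $\dim S_Y$ by generic smoothness. So $Y\to S_Y$ is a submersion. ∎

### Proof of (2)

Stratify a component of $\tilde R$ that maps onto $Z$. Each map $Y\to S_Y$ is Zariski open, and torsion points are Zariski dense in $S_Y$. This gives Zariski density.

Choose $N$ so that each of the finitely many $S_Y$ contains an $N$-torsion point. Lift a unimodular $\rho\in Z$ to a point $(\rho,t)$ of a stratum $Y$. Then $t=t_0u$, where $t_0\in S_Y$ is $N$-torsion and $u$ lies in the maximal compact subgroup of the torus $t_0^{-1}S_Y$.

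Approximate $u$ to within $O(1/k)$ by $k$-torsion points $u_k$ of that torus. Applying a local holomorphic section of $Y\to S_Y$ through $(\rho,t)$ to $t_0u_k$ gives $\rho_k$. Conversely, the unimodular locus is Euclidean closed. ∎

### Proof of (3)

Lift $\rho$ to $z=(\rho,t)$. The characteristic polynomials are real, so there is a permutation $\tau\in\mathfrak S_r^s$ with $\tau^2=1$ and $\tau\bar t=t$. The involution $(\rho',u)\mapsto(\bar\rho',\tau\bar u)$ defines compatible real structures on $\tilde R$ and $T$.

This involution fixes $z$ and preserves the canonical stratification of $\tilde R_{\rm red}$. So for the stratum $Y$ through $z$, the submersion $Y\to S_Y$ is defined over $\mathbb R$. It is therefore open on real points.

The set $S_Y\cap\{u:\tau u=u^{-1}\}$ is a finite union of torsion cosets containing the unimodular point $t$. So $t$ is a limit of torsion points $u$ of this set. They satisfy $\tau\bar u=u$, so they lift to real points of $Y$ converging to $z$.

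Finally, a compact Lie group is the group of real points of a linear algebraic group, and its quasi-unipotent elements have finite order. ∎

## 3. Harmonic metrics with prescribed growth

Until Lemma 3.3, we work in the smooth setting of Theorem C. Let $\bar C$ be the intersection of $n-1$ general members of $|L|$ and put $C=\bar C\cap X$. We take $x\in C$. By the Lefschetz theorem, $\pi_1(C,x)\to\Pi$ is surjective.

**Lemma 3.1.** *For every local system $V$, the point $(t_\alpha)$ lies in $\Theta(V)$.*

*Proof.* The meridians of all the punctures of $C$ sum to zero in $H_1(C)$. Evaluating $\det V$ on this relation gives $\prod t_\beta^{d_\beta}=1$.

Now let $n\ge2$ and $\alpha=(i,\omega)$. Take the normal circle bundle of $D_i\cap\Sigma$ in $\Sigma$. Restrict it to the complement of small discs around the points $P$ where other boundary components meet this curve. We obtain a 3-manifold in $X$.

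The fibre class $\gamma_i$ is central in its fundamental group. So the generalized $\omega$-eigenspaces form a local subsystem of rank $m_\alpha$ on this manifold. In its first homology we have the plumbing relation [Mu]
$$(D_i^2\cdot L^{n-2})\,\gamma_i+\sum_P\delta_P=0,$$
where $\delta_P$ is the meridian of the other component at $P$. Evaluating the determinant of the subsystem on this relation gives $\prod_\beta t_\beta^{Q_{\alpha\beta}}=1$. ∎

Let $\mathcal P$ be the symmetric space of Hermitian metrics on $\mathbb C^r$. A metric $h$ on a flat bundle $(V,\nabla)$ is an equivariant map from the universal cover to $\mathcal P$. It gives a decomposition
$$\nabla=\nabla^h+\Psi,\qquad \Psi=\theta+\theta^*,$$
with $\nabla^h$ unitary and $\theta$ of type $(1,0)$. We normalize the metric on $\mathcal P$ so that $|dh|=|\Psi|$. The tension field $\tau(h)$ then has norm $|\operatorname{div}\Psi|$, where the divergence is taken with respect to $\nabla^h$. If $h$ is pluriharmonic, all the connections
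$$\nabla_\zeta=\nabla^h+e^{\mathrm i\zeta}\theta+e^{-\mathrm i\zeta}\theta^*\qquad(\zeta\in\mathbb C)$$
are flat. Their monodromy representations $\rho_\zeta$ on $V_x$ depend holomorphically on $\zeta$.

At each puncture of $C$, fix a local coordinate $e^{-y+\mathrm i\varphi}$ with $y\ge0$. Suppose that a real weight is assigned to each monodromy eigenvalue at each puncture, and call this assignment $w$. At a puncture, choose a basis $v_j$ of multivalued flat sections consisting of generalized eigenvectors, with weights $w_j$.

We say that $h$ has *growth $w$* if, at each puncture, it lies at distance $o(y)$ from the metric for which the $e^{-w_jy}v_j$ are orthonormal, uniformly for $0\le\varphi\le2\pi$. This does not depend on the choice of basis.

We use two results of nonabelian Hodge theory.

**Mochizuki [Mo, Theorem 1.1 and §1.1.2].** A $\mu_L$-stable regular filtered flat bundle with $\text{par-deg}_L=\int\text{par-ch}_{2,L}=0$ has a tame pluriharmonic metric adapted to its filtration.

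To compute these numbers, give a graded piece with parabolic index $c$ and residue eigenvalue $a$ the weight $c+\operatorname{Re}a$. On a curve, the parabolic degree is minus the sum of the weights, counted with multiplicity. On a surface,
$$2\int\text{par-ch}_2=\sum_i\sum_{\text{pieces along }D_i}w^2\cdot\text{rank}\cdot D_i^2\ +\ \sum_{i\ne j}\ \sum_{P\in D_i\cap D_j}\ \sum_{\text{pieces at }P}w_iw_j\cdot\text{rank}.$$
In higher dimension the two numbers are computed on $\bar C$ and on $\Sigma$.

**Simpson [S1, in particular the table on p. 720].** For tame harmonic bundles on a curve, the growth filtrations are compatible with duals. Consider a graded piece of the local system with growth exponent $w$ and monodromy eigenvalue $\omega$. It corresponds to a graded piece of the filtered Higgs bundle of the same dimension, with residue eigenvalue
$$\tfrac12\Big(w+\tfrac{\mathrm i}{2\pi}\log|\omega|\Big).$$
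The parabolic index of this piece modulo $\mathbb Z$ determines, and is determined by, $\omega/|\omega|$.

For a tuple $t$ of nonzero complex numbers and a real tuple $w$, define coordinatewise

$$\varepsilon_{t,w}(\zeta)=t\,|t|^{\cos\zeta-1}\exp(2\pi w\sin\zeta).\tag{2}$$

**Proposition 3.2.** *Let $V$ be irreducible, and let $w\in\mathbb R^I$ satisfy $Qw=0$ and $d\cdot w=0$. Then $V$ has a pluriharmonic metric whose restriction to $C$ has growth $w$. The boundary eigenvalues of $\rho_\zeta$ are given, with multiplicities, by $\varepsilon_{t,w}(\zeta)$.*

*Proof.* For $\mathbf c\in\mathbb R^s$, let $E_{\mathbf c}$ be the following Deligne extension of $V$. On the generalized $\omega$-eigenspace along $D_i$, its residue has the eigenvalue $a$ determined by
$$e^{-2\pi\mathrm ia}=\omega,\qquad c_i-1<w_{(i,\omega)}-\operatorname{Re}a\le c_i.$$
Locally, these extensions split according to the joint generalized eigenspaces. They therefore form a regular filtered flat bundle.

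This bundle is stable because $V$ is irreducible. Its characteristic numbers are $-d\cdot w=0$ and $\frac12w^{\mathsf T}Qw=0$. Mochizuki's theorem gives an adapted metric $h$. Adaptedness gives the upper bound in the growth condition, and adaptedness of the dual gives the lower bound.

For real $\zeta$, replacing $\theta$ by $e^{\mathrm i\zeta}\theta$ gives a tame harmonic bundle with flat connection $\nabla_\zeta$. The filtered bundle underlying the Higgs bundle is unchanged, and the residues are multiplied by $e^{\mathrm i\zeta}$. By Simpson's table, $\omega/|\omega|$ is unchanged, while $\log|\omega|$ becomes
$$\cos\zeta\,\log|\omega|+2\pi w\sin\zeta.$$
This is (2). The resulting identity of characteristic polynomials extends holomorphically to all $\zeta\in\mathbb C$. ∎

Now let $\nu:\mathbb C^*\to\mathbb R$ be any group homomorphism, not necessarily continuous. By Lemma 3.1, the weights $w_\alpha=\nu(t_\alpha)$ satisfy $Qw=0$ and $d\cdot w=0$. Applying Proposition 3.2 to each irreducible summand gives every semisimple local system a pluriharmonic metric with these weights. We call it a *$\nu$-metric*.

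We return to a normal variety $X$. By Chow's lemma and resolution of singularities, there is a birational morphism $p:\bar X'\to\bar X$ with $\bar X'$ smooth and projective, such that $X'=p^{-1}(X)$ has simple normal crossings boundary. The map $X'\to X$ is proper with connected fibres, and it is surjective on fundamental groups. We take the curve $C$ in $X'$.

**Lemma 3.3.** *Let $G$ be reductive, and let $\rho:\Pi\to G(\mathbb C)$ be semisimple on $\mathbb C^r$. Give its pullback $V$ to $X'$ a $\nu$-metric. Then each $\rho_\zeta$ takes values in $G$ and factors through $\Pi$.*

*Proof.* A flat section $\xi$ of a harmonic bundle on a Riemann surface satisfies $\nabla^h\xi=-\Psi\xi$. Since $\operatorname{div}\Psi=0$, we get

$$d|\xi|^2=-2\langle\Psi\xi,\xi\rangle,\qquad \Delta|\xi|^2=4|\Psi\xi|^2.\tag{3}$$

By Cauchy–Schwarz, $\log|\xi|$ is subharmonic.

A reductive subgroup of $\mathrm{GL}_r$ is the common stabilizer of its invariant mixed tensors [De, Proposition 3.1]. A nonzero such tensor defines a global flat section $\xi$ of some $V^{\otimes a}\otimes V^{*\otimes b}$. Since $\nu$ is a homomorphism, the induced metric on this bundle again has the growth prescribed by $\nu$.

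As $\nu(1)=0$, we have $\log|\xi|=o(y)$ at each puncture of $C$. So $\log|\xi|$ extends subharmonically to $\bar C$ and is constant. By (3), $\Psi\xi=0$ on $C$. Hence $\theta$, $\theta^*$ and $\nabla^h$ all kill $\xi|_C$, which is therefore $\nabla_\zeta$-flat. Since $\pi_1(C)\to\pi_1(X')$ is surjective, $\rho_\zeta$ takes values in $G$.

Let $F$ be a fibre of $X'\to X$. The local system $V$ is trivial near $F$. By (3), the squared norms of its flat sections are plurisubharmonic, hence constant on the compact connected variety $F$. So the matrix of $h$ in a flat frame is constant on $F$.

It follows that $\Psi$, $\theta$ and $\theta^*$ restrict to zero on every smooth locally closed subvariety of $F$. Stratify $F$ by such subvarieties. Every loop in $F$ is homotopic to a piecewise analytic loop whose open pieces lie in strata. So $\nabla_\zeta$ has trivial monodromy on $F$. By proper base change and connectedness of the fibres, its local system descends to $X$. ∎

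## 4. A uniform estimate

The next estimate allows the monodromy to become reducible in the limit. It also allows eigenvalues with different weights to collide.

**Proposition 4.1.** *Fix a smooth connected curve $C$, a compact subset $\mathcal K$ of its $\mathrm{GL}_r$-character variety, a number $w_0$, and a compact set $K\subset C$. There is a constant $c$ such that*
$$\sup_K|\Psi|\le c$$
*for every local system with character in $\mathcal K$ and every harmonic metric $h$ on it that has growth $w$ with all weights in $[-w_0,w_0]$.*

*Proof.* Give $C$ a conformal metric equal to $dy^2+d\varphi^2$ on the ends. Fix a finite symmetric generating set $\mathcal A$ of $\pi_1(C,x)$. Enlarge $K$ so that it contains loops representing $\mathcal A$ and a disc $U$ around $x$. All constants below depend only on the fixed data.

Put $m=\sup_K|dh|$. The monodromy representation $\rho$ then satisfies $\|\rho(\gamma)\|_{h_x}\le e^{cm}$ for $\gamma\in\mathcal A$. We will prove that $m^2\le c(1+m)$.

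**Step 1: a better norm at the base point.** We construct a Hermitian metric $h'$ on $V_x$ with

$$\|\rho(\gamma)\|_{h'}\le c\quad(\gamma\in\mathcal A),\qquad \operatorname{dist}(h',h_x)\le c(1+m).\tag{4}$$

The construction is the averaging familiar from the theory of the joint spectral radius.

By Hilbert's finiteness theorem, the equivariant regular maps $\operatorname{Hom}(\pi_1C,\mathrm{GL}_r)\to\mathrm{Mat}_r$ form a finite module over the noetherian ring of invariants. So the submodule generated by all the maps $\rho\mapsto\rho(\gamma)$ is generated by those attached to finitely many elements $g_1=1,g_2,\dots,g_q$. For $\gamma\in\mathcal A$ we can thus write
$$\rho(\gamma)\rho(g_a)=\sum_b f_{\gamma ab}(\rho)\,\rho(g_b).$$
The functions $f_{\gamma ab}$ are invariant, hence bounded on $\mathcal K$. By induction on the length $|\beta|$, every word $\beta$ in $\mathcal A$ satisfies
$$\|\rho(\beta)\|_{h_x}\le c_1^{|\beta|}\max_a\|\rho(g_a)\|_{h_x}\le c_1^{|\beta|}e^{cm}.$$

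Put $c_2=2|\mathcal A|c_1^2$ and define
$$|v|_{h'}^2=\sum_\beta c_2^{-|\beta|}\,|\rho(\beta)v|_{h_x}^2,$$
where the sum runs over all words, including the empty one. Then
$$|v|^2_{h_x}\le|v|^2_{h'}\le2e^{2cm}|v|^2_{h_x},\qquad |\rho(\gamma)v|^2_{h'}\le c_2|v|_{h'}^2\quad(\gamma\in\mathcal A).$$
This proves (4).

**Step 2: a model metric.** We construct a smooth metric $g$ of growth $w$ such that

$$\operatorname{dist}(g_x,h')\le c,\qquad |dg|+|\tau(g)|\le c,\qquad |\tau(g)|\le c(1+y)^{-2}\ \text{ on the ends}.\tag{5}$$

Transport $h'$ to an end along a fixed path. By (4), the local monodromy $A$ satisfies $\|A^{\pm1}\|\le c$. Some ray from the origin has angular distance at least $\pi/r$ from all eigenvalues of $A$. Use it as a branch cut to define $B=\frac1{2\pi}\log A$. The Cauchy integral formula, with Cramer's rule for the resolvent, gives $\|B\|\le c$.

By Schur's theorem, there is an orthonormal basis in which $A$ is upper triangular and the weights of its diagonal entries satisfy $w_1\le\dots\le w_r$. Then $B$ is also upper triangular. For a multivalued flat section $v$, put
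$$|v|_g=\|E(y)e^{\varphi B}v\|,\qquad E(y)=\operatorname{diag}\big(e^{w_jy}(1+y)^{2j}\big).$$
This defines a metric on the end because $e^{2\pi B}=A$.

Conjugation by $E(y)$ multiplies each entry above the diagonal by a factor of at most $(1+y)^{-2}$. An upper unitriangular change of basis produces a basis of generalized eigenvectors. These two facts show that $g$ has growth $w$.

In the evident $g$-orthonormal frame,
$$\nabla=d-E'E^{-1}dy-B_y\,d\varphi,\qquad B_y=EBE^{-1}.$$
The matrix $B_y$ is a bounded diagonal matrix plus $O((1+y)^{-2})$. Let $B_y^+$ and $B_y^-$ be its Hermitian and skew-Hermitian parts. Then $\Psi_g$ is bounded, and
$$\operatorname{div}\Psi_g=-(E'E^{-1})'+[B_y^-,B_y^+]=O((1+y)^{-2}).$$

Cover the remaining compact part of $C$ by finitely many fixed discs. Give each disc the flat metric obtained by transporting $h'$ along a fixed path. Glue all these metrics with a fixed partition of unity, leaving the ends unchanged for $y\ge1$. By (4) and the bounds on $B$ and $w$, the metrics being glued are uniformly comparable on overlaps and have uniformly bounded derivatives there. This proves (5).

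**Step 3: comparison.** Put $u=(1+\operatorname{dist}(h,g)^2)^{1/2}$. This is a smooth function on $C$, and $u=o(y)$ on the ends. We need no uniformity in this last estimate.

Since $\mathcal P$ has nonpositive curvature, $(1+\operatorname{dist}^2)^{1/2}$ is convex on $\mathcal P\times\mathcal P$. It is also 1-Lipschitz in each variable. The second variation formula gives
$$\operatorname{Hess}(\operatorname{dist}^2)(\xi,\xi')\ge2(|\xi|-|\xi'|)^2\ge|\xi|^2-2|\xi'|^2$$
on a tangent vector $(\xi,\xi')$; compare [SY]. Since $\tau(h)=0$, the chain rule and (5) yield

$$\Delta u\ge-|\tau(g)|,\qquad \Delta u^2\ge|dh|^2-cu.\tag{6}$$

Fix a smooth function $\eta$ on $C$ equal to $\log(1+y)$ on the ends, where $\Delta\eta=-(1+y)^{-2}$. For a suitable constant $c_3$, the function $v=u-c_3\eta$ is subharmonic on the ends and satisfies $\Delta v\ge-c$ elsewhere.

Since $v=o(y)$, the maximum principle shows that $v$ is bounded above near each puncture. So it extends subharmonically across the punctures. Its distributional Laplacian on $\bar C$ is thus bounded below by a fixed smooth form.

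Let $a$ be the mean of $v$ for a fixed smooth area form on $\bar C$. Green's formula gives $v\le a+c$, and hence $\int_{\bar C}|v-a|\le c$.

Fix a compactly supported smooth function $\psi\ge0$ on $C$ that equals 1 near $K$, and let $K'$ be its support. We obtain

$$1\le u\le a+c\ \text{ on }K',\qquad \int_{K'}|u-a|\le c.\tag{7}$$

In particular, $\int_{K'}|u^2-a^2|\le c(1+|a|)$. Multiply the second inequality in (6) by $\psi$ and integrate by parts. Since $\int\Delta\psi=0$, we get
$$\int\psi|dh|^2\le\int(u^2-a^2)\Delta\psi+c\int\psi u\le c(1+|a|).$$
By Bochner's formula, the energy density of $h$ in any flat local coordinate is subharmonic. The mean value inequality therefore gives
$$m^2\le c(1+|a|).$$

On the other hand, (4), (5) and $|dh|\le m$ give $u\le c(1+m)$ on $U$. By (7), $|a|\le c(1+m)$. Hence $m^2\le c(1+m)$, and $m$ is bounded. ∎

## 5. Proof of Theorem B

We first enlarge the list of meridians to include the images in $\Pi$ of those of all boundary divisors of $X'$. This replaces $\tilde M$ by a finite flat cover. Choose a component $Z'$ of the cover mapping onto $Z$.

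Suppose the theorem holds for $Z'\to S'$. The coordinate projection maps $S'$ onto a torsion coset $S$, and $S'\to S$ is open and equidimensional. So $Z'\to S$ is surjective, open and equidimensional. It factors through the finite surjection $Z'\to Z$, so $Z\to S$ has the same properties. We may therefore work with the enlarged list.

Let $H$ be the smallest algebraic subgroup of $T$ containing $\mu(Z)$, and let $S$ be its connected component containing $\mu(Z)$. Then $S$ is a torsion coset. Put $\mathfrak h=\operatorname{Lie}(H)\cap\mathbb R^{rs}$. We have $H^0=\exp(\mathfrak h\otimes\mathbb C)$, and $\log|t|\in\mathfrak h$ for every $t\in H$.

**Proposition 5.1.** *For every $z\in Z$ and every $w\in\mathfrak h$, there is a holomorphic map $f:\mathbb C\to Z$ with*
$$f(0)=z,\qquad \mu\circ f=\varepsilon_{\mu(z),w}.$$

*Proof.* First let $z=([\rho],t)$ be very general. Then $z$ lies on no other component of $\tilde M$, and $t$ generates a Zariski dense subgroup of $H$. Choose the representative $\rho$ to have closed orbit. The Zariski closure of its image is then reductive [Ri], so $\rho$ is semisimple on $\mathbb C^r$.

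Every multiplicative relation $\prod t_{ij}^{q_{ij}}=1$ holds on all of $H$, and so implies $\sum q_{ij}w_{ij}=0$. Hence $t_{ij}\mapsto w_{ij}$ defines a homomorphism on the subgroup of $\mathbb C^*$ generated by the $t_{ij}$. Since $\mathbb R$ is divisible, it extends to $\nu:\mathbb C^*\to\mathbb R$.

Take a $\nu$-metric. By Proposition 3.2 and Lemma 3.3,
$$f(\zeta)=\big([\rho_\zeta],\varepsilon_{t,w}(\zeta)\big)$$
is a holomorphic map to $\tilde M$. It lies in $Z$ for small $\zeta$, and hence for all $\zeta$ by the identity theorem.

For arbitrary $z$, choose very general points $z_k\to z$ and let $f_k$ be the curves just constructed. The characters of the $z_k$ are bounded, and the weights are always the entries of the fixed vector $w$. Proposition 4.1 therefore bounds the Higgs fields uniformly along any fixed loop in $C$.

Since $\nabla^h$ is unitary, the holonomy of $\nabla_\zeta$ along that loop has norm at most $\exp(ce^{|\operatorname{Im}\zeta|})$, with $c$ independent of $k$. Traces generate the coordinate ring of the $\mathrm{GL}_r$-character variety. So the images of the $f_k$ in that variety are locally uniformly bounded.

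The map from $M$ to the $\mathrm{GL}_r$-character variety is finite [Vi, Ma], and so is $\tilde M\to M$. Hence the $f_k$ are locally uniformly bounded in the affine variety $Z$. By Montel's theorem, a subsequence converges to the required $f$. ∎

**Surjectivity.** By Proposition 5.1, $\mu(Z)$ is preserved by every operation $t\mapsto\varepsilon_{t,w}(\zeta)$ with $w\in\mathfrak h$.

Take $t\in\mu(Z)$ and $t'\in S$. Put $u=t/|t|$ and $u'=t'/|t'|$. Both lie in $S$, so $u'/u=\exp(2\pi\mathrm iw)$ for some $w\in\mathfrak h$. Put $w'=\frac1{2\pi}\log|t'|$ and choose $\zeta_0$ with $\sin\zeta_0=\mathrm i$. Then
$$\varepsilon_{t,0}(\pi/2)=u,\qquad \varepsilon_{u,w}(\zeta_0)=u',\qquad \varepsilon_{u',w'}(\pi/2)=t'.$$
Thus $\mu(Z)=S$.

**Dimension of the fibres.** Put $\kappa=\dim Z-\dim S$. Every irreducible component of a fibre has dimension at least $\kappa$. Equality holds over a dense Zariski open subset $S^\circ\subset S$.

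Fix any $t\in S$. The points $\varepsilon_{t,w}(\pi/2)=(t/|t|)e^{2\pi w}$, for $w\in\mathfrak h$, are Zariski dense in $S$. Choose $w$ so that this point lies in $S^\circ$. Then $\varepsilon_{t,w}(\zeta)\in S^\circ$ for all $\zeta$ outside a discrete set. Consider the analytic set
$$\mathcal Y=\{(z,\zeta)\in Z\times\mathbb C:\ \mu(z)=\varepsilon_{t,w}(\zeta)\}.$$

Let $\mathcal Y_1$ be an irreducible component of $\mathcal Y$ on which $\zeta$ is nonconstant. It has a nonempty $\zeta$-fibre of dimension at most $\kappa$, so $\dim\mathcal Y_1\le\kappa+1$. Its fibre over $\zeta=0$ is a proper analytic subset, and so has dimension at most $\kappa$.

By Proposition 5.1, for every $z\in Z$ with $\mu(z)=t$, the point $(z,0)$ lies on a holomorphic section of $\mathcal Y\to\mathbb C$. It therefore lies on such a component $\mathcal Y_1$. There are only countably many components. Hence the fibre of $Z$ over $t$ has dimension at most $\kappa$.

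**Openness.** A holomorphic map from a pure-dimensional complex space $Z$ to a connected manifold $S$ is open if all its fibres have dimension $\dim Z-\dim S$. This is Remmert's open mapping theorem [Fi, §3.10].

**Arbitrary groups.** Write $G=G_u\rtimes G_0$, with $G_u$ the unipotent radical and $G_0$ reductive. The group $G_u$ acts trivially on the composition factors of $\mathbb C^r$, so projection to $G_0$ preserves eigenvalues. Thus $\mu(\tilde R)$ is the same for $G$ as for $G_0$. By the reductive case, it is a finite union of torsion cosets. ∎

## 6. Proof of Theorem C

**(1)** Keep the notation $H$ and $\mathfrak h$ of Section 5. By Theorem B, $\mu(Z)=tH^0$. Lemma 3.1 gives $t\in\Theta(V)$. Since $(V,t)$ is very general, $H\subset\Theta(V)$.

Conversely, let $w$ be a real vector in $\operatorname{Lie}\Theta(V)$, so that $Qw=0$ and $d\cdot w=0$. Irreducibility is an open condition, so $V$ is irreducible. Proposition 3.2 gives an entire curve in $\tilde M$ through $(V,t)$ lying over $\varepsilon_{t,w}$.

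This curve stays in $Z$, because $(V,t)$ lies on no other component. The logarithmic derivative of $\varepsilon_{t,w}$ at 0 is $2\pi w$, so $w\in\mathfrak h$. Hence $H^0=\Theta(V)^0$.

**(2)** First take a component as in (1). Let $\mathsf A$ be the integer matrix obtained by appending the row $d$ to $Q$. By Smith normal form, $\Theta(V)$ is the product of $\Theta(V)^0$ and a finite group. The order of this finite group is the greatest common divisor of the minors of $\mathsf A$ of size $\operatorname{rank}\mathsf A$.

Row $\alpha$ of $Q$ has $\ell^1$-norm at most $m_\alpha b\le b^{m_\alpha}$. The row $d$ has $\ell^1$-norm at most $rb$. Since $\sum m_\alpha=rs$, every minor has absolute value at most $r\,b^{rs+1}$. So every connected component of $\Theta(V)$ contains a torsion point of at most this order. By (1), so does $\mu(Z)$.

In general, $M$ is the union of the images of finitely many direct sum maps
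$$Z_1\times\dots\times Z_k\to M.$$
Here each $Z_j$ is an irreducible component of a character variety of rank at most $r$, and contains an irreducible local system. These images are irreducible, so each irreducible component of $M$ is the closure of one of them. Take the direct sum of the points just found in the $Z_j$. ∎

**Illustration.** The boundary of $\overline{M}_{0,5}$ consists of ten $(-1)$-curves meeting according to the Petersen graph. Let $P$ be its adjacency matrix, whose eigenvalues are $3,1,-2$ with multiplicities $1,5,4$. For a general Appell $F_1$ local system, the local monodromies are scalar multiples of pseudo-reflections, and
$$Q=\begin{pmatrix}-1&P\\P&P-2\end{pmatrix}.$$
On the $a$-eigenspace of $P$, the corresponding $2\times2$ block has determinant $-(a-1)(a+2)$. So $\ker Q$ has dimension 9. This agrees with the four hypergeometric parameters together with the five parameters for twisting by rank one local systems.

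## References

[Ba] B. Bakker, *Non-abelian Hodge theory for non-proper varieties and the linear Shafarevich conjecture*, arXiv:2603.23467.

[BBT] B. Bakker, Y. Brunebarbe, J. Tsimerman, *The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms*, arXiv:2408.16441.

[BLW] N. Budur, L. Lerer, H. Wang, *Absolute sets of rigid local systems*, arXiv:2104.00168.

[BW] N. Budur, B. Wang, *Absolute sets and the decomposition theorem*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[De] P. Deligne, *Hodge cycles on abelian varieties*, in Lecture Notes in Math. 900, Springer, 1982.

[EK] H. Esnault, M. Kerz, *Local systems with quasi-unipotent monodromy at infinity are dense*, Israel J. Math. 257 (2023); arXiv:2101.00487.

[Fi] G. Fischer, *Complex Analytic Geometry*, Lecture Notes in Math. 538, Springer, 1976.

[Ma] B. Martin, *Reductive subgroups of reductive groups in nonzero characteristic*, J. Algebra 262 (2003).

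[Mo] T. Mochizuki, *Kobayashi–Hitchin correspondence for tame harmonic bundles II*, Geom. Topol. 13 (2009); arXiv:math/0602266.

[Mu] D. Mumford, *The topology of normal singularities of an algebraic surface and a criterion for simplicity*, Publ. Math. IHÉS 9 (1961).

[Ri] R. Richardson, *Conjugacy classes of n-tuples in Lie algebras and algebraic groups*, Duke Math. J. 57 (1988).

[S1] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).

[S2] C. Simpson, *A weight two phenomenon for the moduli of rank one local systems on open varieties*, in Proc. Sympos. Pure Math. 78, 2008.

[SY] R. Schoen, S.-T. Yau, *Compact group actions and the topology of manifolds with nonpositive curvature*, Topology 18 (1979).

[Vi] E. Vinberg, *On invariants of a set of matrices*, J. Lie Theory 6 (1996).
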